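\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4,indentfirst}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Stability of compact actions in any codimension \\
and a result on approximate drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider locally free actions of $\RR^n$ whose orbits are the fibres
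of a torus bundle of arbitrary codimension $m$.
For every $k$ we give an explicit semialgebraic condition on the $k$-jet
of the action which is necessary and sufficient for an orbit to be stable,
for this action and for all $C^k$-nearby horizontal ones.
Stability is proved in the $C^K$ topology, with $K = K(k,n,m)$.
We have $K = k$ if $k=1$, if $m=1$,
and more generally under a rank condition.
The case $m=1$ is the stability theorem of Moreira and Saldanha.
As an application, generic actions are $C^2$-stable if $m \le n(n-1)/2$
and stable in a finite $C^k$ topology if $m < n(n-1)$,
while no action is stable if $m > n(n-1)$.

The main tool is an estimate which corrects
approximate solutions of the commutation relations.
\end{abstract}

\section{Introduction}
\label{section:intro}

Fix integers $n \ge 2$ and $m \ge 1$.
Let $D$ and $H$ be copies of $\RR^n$, let $\TT^n = H/\ZZ^n$
and let $Z = \RR^m$.
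We write $U(z,a) \subset Z$ for the open ball of centre $z$ and radius $a$,
and we set $U_a = U(0,a)$, $M_a = \TT^n \times U_a$ and $M = M_\epsilon$.
Points of $M$ are pairs $(y,z)$, and $Y_i = \partial/\partial y_i$.
Vectors tangent to $Z$ are \textit{vertical},
and $\TT^n \times \{0\}$ is the \textit{base torus}.

Let $A = (a_{ij})$ be a smooth map from the closure of $U_\epsilon$
to the invertible elements of $\cL(D;H)$.
The commuting vector fields
\begin{equation}
\label{eq:a}
X_j(y,z) = \sum_{1 \le i \le n} a_{ij}(z) Y_i, \qquad 1 \le j \le n,
\end{equation}
generate an action $\theta$ of $D$ on $M$.
As in \cite{MS}, such an action is called \textit{homogeneous horizontal}.
Put $B = A^{-1}$. The columns $B_i(z) \in D$ of $B(z)$
form a basis of the lattice of periods of the orbit $\TT^n \times \{z\}$.

A \textit{$\delta$-$C^k$ perturbation} of $\theta$ on $M_a$
is a family of smooth commuting vector fields $\tilde X_j$ on $M_a$
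with $\|\tilde X_j - X_j\|_{C^k} < \delta$.
It is \textit{homogeneous} if its coefficients do not depend on $y$.
An orbit is \textit{simple} if it projects diffeomorphically onto $\TT^n$;
simple orbits are compact.
We say that the base torus is
\begin{itemize}
\item \textit{$C^k$-stable} if for every $a \in (0,\epsilon]$
there is $\delta > 0$ such that, for every $\delta$-$C^k$ perturbation
on $M_a$, all orbits meeting $M_\delta$ are simple;
\item \textit{robustly $C^k$-stable} if it is $C^k$-stable for every
homogeneous horizontal action in a $C^k$-neighbourhood of $\theta$;
\item \textit{strongly unstable} if, on some $M_a$, the action $\theta$
is a $C^\infty$ limit of homogeneous perturbations
which have no compact orbit.
\end{itemize}

A \textit{drift} for a map $B$ is a family $V = (V_1,\ldots,V_n)$
of smooth vector fields on an open subset of $Z$ such that
\begin{equation}
\label{eq:drift}
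[V_i,V_j] = 0, \qquad V_i B_j = V_j B_i \qquad (1 \le i,j \le n).
\end{equation}
Here $V_iB_j$ is the derivative of $B_j$ along $V_i$.
We also view $V$ as an $m \times n$ matrix.
Let $J^k$ be the space of $k$-jets at $0$ of maps $Z \to \cL(H;D)$,
normed by the largest Taylor coefficient,
and let $j^kB(z) \in J^k$ be the jet of $B(z + \cdot)$.
Let $\Sigma_k \subset J^k$ be the set of jets of smooth germs
which have a drift with $V(0) \ne 0$.
The \textit{exceptional set} $\cE_k$ is the closure of $\Sigma_k$.

The equations \eqref{eq:drift} can be solved.
By Lemma~\ref{lemma:normal}, the set $\cE_k$ is semialgebraic,
and it is the closure of the set of jets of maps which,
in some local coordinates $(t,s) \in \RR^r \times \RR^{m-r}$, $r \ge 1$,
have the form
\begin{equation}
\label{eq:normal}
B(t,s) = \partial_t P(t,s)\, \Lambda(s) + Q(s).
\end{equation}
Here $P$ takes values in $D$, $Q$ takes values in $\cL(H;D)$,
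and $\Lambda(s)$ is an $r \times n$ matrix of rank $r$.

The value of a drift at $z$ belongs to the vector space
\[ \fp(z) = \{ \xi = (\xi_1,\ldots,\xi_n) \in Z^n \;:\;
dB_j(z)\xi_i = dB_i(z)\xi_j \textrm{ for all } i,j \}. \]
When $dB(z)$ is injective, this is the first prolongation of its image,
in the sense of \cite{BCGGG}.
We call $z$ \textit{regular} if every nonzero $\xi \in \fp(z)$
has rank at least $\min\{n-1,m\}$.
This is an open condition on $dB(z)$.
It holds if $\fp(z) = 0$, and it always holds if $m = 1$.

Our main result is the following.

\begin{theo}
\label{theo:main}
For all $k \ge 1$, $n$ and $m$ there is an integer $K = K(k,n,m) \ge k$
such that the following conditions on
a homogeneous horizontal action $\theta$ are equivalent:
\begin{enumerate}
\item $j^kB(0) \notin \cE_k$.
\item The base torus is $C^K$-stable for every homogeneous horizontal
action in some $C^k$-neighbourhood of $\theta$.
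\item The base torus is not strongly unstable for any
homogeneous horizontal action in some $C^k$-neighbourhood of $\theta$.
\end{enumerate}
If $k = 1$, if $m=1$, or more generally if $0$ is regular,
then $K$ can be replaced by $k$:
the base torus is robustly $C^k$-stable
if and only if $j^kB(0) \notin \cE_k$.
\end{theo}

\begin{remark}
\label{remark:cases}
For $k=1$ the criterion reads: in every codimension,
the base torus is robustly $C^1$-stable if and only if $\fp(0) = 0$.
For $m = 1$, we have $j^kB(0) \in \cE_k$ if and only if
$B'(0), \ldots, B^{(k)}(0)$ all vanish on some hyperplane of $H$
(see Lemma~\ref{lemma:normal}).
This is the condition found by Saldanha \cite{stable} for $k=1$
and by Moreira and Saldanha \cite{MS} for all $k$.
Theorem~\ref{theo:main} thus contains the hard implication
of \cite[Theorem~1]{MS}.
At a regular point our proof needs the perturbed vector fields
to be only of class $C^k$, whereas \cite{MS} assumes class $C^{k+1}$.
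\end{remark}

Even when $0$ is not regular, much of the stability
holds in the $C^k$ topology itself.

\begin{theo}
\label{theo:noloss}
Assume that $j^kB(0) \notin \cE_k$.
There are $a_0, \delta > 0$ such that,
for a $\delta$-$C^k$ perturbation on $M$,
all orbits meeting $M_{a_0}$ are simple
as soon as one of the following holds:
\begin{enumerate}
\item All orbits meeting some nonempty open subset of $M_{a_0}$ are simple.
\item The perturbation is joined to $\theta$ by a $C^\infty$-continuous
path of $\delta$-$C^k$ perturbations.
\end{enumerate}
Moreover, if $0$ lies in the closure of the set of regular points,
then the base torus is $C^k$-stable.
\end{theo}

We have not been able to decide whether $K = k$ in all cases.
Theorem~\ref{theo:noloss} shows what a counterexample would require:
no regular point near $0$, and perturbations which
have no open set of simple orbits near the base torus
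and cannot be reached from $\theta$ by a $C^k$-small deformation.

In codimension one, stability itself is determined by the $k$-jet,
and an unstable orbit can be opened by a perturbation
supported near it \cite{MS}.
Both facts fail in codimension two.
This is why a criterion in terms of jets has to involve nearby actions.

\begin{example}
\label{example:complex}
Take $n = 3$, $Z = \CC$, $H = D = \CC \times \RR$ and
\[ B(z)(w,u) = \bigl( (1+z)w, \; (1+h(z))u \bigr). \]
If $h = 0$, the base torus is strongly unstable,
but no $C^1$-small perturbation supported near it has a noncompact orbit.
If $h(z) = \operatorname{Re}(z^k)$ with $k \ge 2$,
the base torus is robustly $C^k$-stable but not robustly $C^{k-1}$-stable.
It is nevertheless $C^1$-stable,
although $B$ has the same $(k-1)$-jet as for $h = 0$.
These claims are verified in Section~\ref{section:local}.
\end{example}

We now turn to global stability.
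Let $N$ be a closed manifold of dimension $m$.
A smooth map $A: N \to GL_n(\RR)$ defines,
by Equation~\eqref{eq:a}, an action on $\TT^n \times N$.
We call this action \textit{$C^k$-stable} if all smooth actions
sufficiently $C^k$-close to it have only compact orbits.
\textit{Generic} means that $A$ belongs to a suitable open dense subset
of $C^\infty(N, GL_n(\RR))$.

\begin{theo}
\label{theo:generic}
For actions on $\TT^n \times N$ the following statements hold:
\begin{enumerate}
\item If $m \le n(n-1)/2$, a generic action is $C^2$-stable.
\item If $m < n(n-1)$, a generic action is $C^{q}$-stable,
where $q$ depends only on $n$ and $m$.
\item If $m \ge n(n-1)$, then $\cE_k = J^k$ for all $k$,
so that no orbit is robustly $C^k$-stable.
If $m > n(n-1)$, every such action is a $C^\infty$ limit
of actions with noncompact orbits.
\end{enumerate}
\end{theo}

The case $m = 1$ of item 1 is in \cite{stable, MS};
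it is also shown in \cite{MS} that $C^2$ cannot be replaced by $C^1$
when $n=2$.
For $k = 1$ we also settle, in every codimension,
the question of perturbations supported near an orbit.

\begin{theo}
\label{theo:local}
The following conditions on a homogeneous horizontal action $\theta$
are equivalent:
\begin{enumerate}
\item There is $\zeta \in Z$, $\zeta \ne 0$,
such that $dA(0)\zeta$ has rank at most $1$.
\item For every $\delta \in (0,\epsilon)$,
some $\delta$-$C^1$ perturbation on $M$
has an orbit which is contained in $M_\delta$ and is not simple.
\item For every $\delta \in (0,\epsilon)$,
there is a homogeneous $\delta$-$C^1$ perturbation on $M$,
equal to $\theta$ outside $M_\delta$,
whose orbits through the base torus are all noncompact.
\end{enumerate}
\end{theo}

The proofs in \cite{stable, MS} use rotation numbers and Denjoy's theorem,
which belong to transverse dimension one.
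We argue differently.
We rescale the return maps of a perturbation around a well chosen point,
obtain an approximate drift, and correct it by the following estimate.

\begin{prop}
\label{prop:correct}
There is an integer $\nu = \nu(k,n,m) \ge 1$ such that
for every $C_0$ there is $C$ with the following property.
Let $V_i: Z \to Z$ and $\beta_i: Z \to D$ ($1 \le i \le n$)
be germs of class $C^k$ at $0$,
whose derivatives of order at most $k$ at $0$ are bounded by $C_0$.
Assume that $V(0)$ has an $r \times r$ minor ($r \ge 1$)
of absolute value at least $\mu \in (0,1]$,
and that $\eta$ bounds the derivatives at $0$
\begin{itemize}
\item[(a)] of order at most $k-2$ of the brackets $[V_i,V_j]$,
\item[(b)] of order at most $k-1$ of the functions
$V_i\beta_j - V_j\beta_i$,
\item[(c)] of order at most $k-1$ of the $(r+1)\times(r+1)$ minors of $V$.
\end{itemize}
Then $\dist(j^k\beta(0), \Sigma_k) \le C \mu^{-\nu} \eta$.
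If $r = n-1$, hypothesis (c) may be omitted.
\end{prop}

Section~\ref{section:drifts} describes $\cE_k$
and proves Proposition~\ref{prop:correct}.
Theorems~\ref{theo:main} and~\ref{theo:noloss} are proved
in Section~\ref{section:proof},
Theorem~\ref{theo:generic} in Section~\ref{section:generic}
and Theorem~\ref{theo:local} in Section~\ref{section:local}.

The closest earlier works are \cite{stable} and \cite{MS},
from which we take the setting and the idea of the unstable perturbations.
Actions of the Heisenberg group in codimension one are studied in \cite{BS},
where general and locally supported perturbations already behave differently.
An example in codimension two is the subject of the thesis \cite{Ccoyllo},
which we have not seen; we know of no earlier general criterion for $m > 1$.
The rigidity theorems for compact foliations (see \cite{dHF})
require the first cohomology of the leaf to vanish,
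and so do not apply to tori.
Normalizing the displacements of maps near the identity goes back to
Thurston \cite{Thurston}, and was used for commuting maps by
Bonatti \cite{Bonatti}.
The choice of a point in Lemma~\ref{lemma:rescale} is a standard
doubling argument (see \cite{PQS}),
and the blow-up in Section~\ref{section:local}
is modelled on \cite{Simon}.

\section{Drifts}
\label{section:drifts}

We use the following facts from \cite[Chapter~2]{BCR}.
Closures of semialgebraic sets, and their images under polynomial maps,
are semialgebraic of no larger dimension.
A semialgebraic set is a finite disjoint union of
smooth semialgebraic submanifolds.

For $1 \le r \le \min\{n,m\}$, let $\Sigma_k^r$ be the set of jets
of germs having the form \eqref{eq:normal}
in some coordinates centred at $0$.
Indices $\alpha, \alpha'$ run from $1$ to $r$,
and $\partial_\alpha = \partial/\partial t_\alpha$.

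\begin{lemma}
\label{lemma:normal}
The set $\cE_k$ is the union of the closures of the sets $\Sigma_k^r$.
It is semialgebraic, and
\begin{equation}
\label{eq:dim}
\dim \cE_k \le
m \binom{m+k}{m} + n \binom{m+k+1}{m} + 2n^2 \binom{m+k-1}{m-1}.
\end{equation}
For $k = 1$ and for $m=1$, it is as described in Remark~\ref{remark:cases}.
\end{lemma}

\begin{proof}
If $B$ is given by \eqref{eq:normal}, put
$V_i = \sum_\alpha \Lambda_{\alpha i}(s) \partial_\alpha$.
These fields commute and $B_j = V_jP + Q_j(s)$,
so $V_iB_j = V_iV_jP$ is symmetric in $i,j$.
Thus $\Sigma_k^r \subset \Sigma_k$.

Conversely, let $V$ be a drift of constant rank $r \ge 1$ near a point.
After reordering, $V_1, \ldots, V_r$ are independent,
and there are coordinates $(t,s)$ with $V_\alpha = \partial_\alpha$.
Each $V_j$ is a combination of the $\partial_\alpha$ and commutes with them,
so its coefficients depend only on $s$.
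From $\partial_\alpha B_{\alpha'} = \partial_{\alpha'} B_\alpha$
we get $B_\alpha = \partial_\alpha P$ for some $P$.
Then $\partial_\alpha (B_j - V_jP) = \partial_\alpha B_j - V_j B_\alpha = 0$,
which gives \eqref{eq:normal}.
The points where the rank of a drift is locally constant are dense,
and the first claim follows.

The jet of a map \eqref{eq:normal} is a polynomial function of
the $k$-jets of the coordinates, of $\Lambda$ and of $Q$,
and of the $(k+1)$-jet of $P$.
Since $\Lambda$ and $Q$ have at most $n^2$ entries each
and depend on at most $m-1$ variables, we obtain \eqref{eq:dim}.

If $B$ is affine, every $\xi \in \fp(0)$ is a constant drift.
So $\Sigma_1$ is given by the closed condition $\fp(0) \ne 0$.
If $m=1$, Equation~\eqref{eq:normal} says exactly that $B$
has a constant restriction to the hyperplane $\ker\Lambda$.
The corresponding set of jets is closed,
because the space of hyperplanes is compact.
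\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:correct}]
Replace $V$ and $\beta$ by their Taylor polynomials of degree $k$.
Call a number \textit{bounded} if its absolute value is at most
$C\mu^{-\nu}$, and \textit{small} if it is at most $C\mu^{-\nu}\eta$.
The constants will be increased finitely many times,
with $\nu$ depending only on $k,n,m$.
Write $F \equiv_p F'$ if the Taylor coefficients of $F - F'$ at $0$
of degree at most $p$ are small.

We may assume that the given minor involves the first $r$ rows and columns.
Define
\[ \Phi(t,s) = \exp(t_1V_1) \circ \cdots \circ \exp(t_rV_r)(0,s). \]
The $k$-jet of $\Phi$ is a polynomial function of the coefficients of $V$,
and $\det d\Phi(0)$ is the given minor.
Hence the $k$-jets of $\Phi$ and $\Phi^{-1}$ are bounded.
We work in the coordinates $(t,s)$.
In them the $(k-1)$-jet of $V$ and the $k$-jet of $\beta$ are bounded,
and the derivatives in (a), (b) and (c) are small.
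By construction, $V_\alpha = \partial_\alpha$
at the points where $t_1 = \cdots = t_{\alpha-1} = 0$.

We prove by induction on $\alpha$ that
\begin{equation}
\label{eq:induction}
V_\alpha \equiv_{k-1} \partial_\alpha, \qquad
\partial_\alpha V_j \equiv_{k-2} 0 \quad (1 \le j \le n).
\end{equation}
Assume this for all $\alpha' < \alpha$.
The monomials of $V_\alpha$ of degree at most $k-1$ which contain one of
$t_1, \ldots, t_{\alpha-1}$ have small coefficients,
and the other monomials are those of $\partial_\alpha$.
This gives the first relation. The second follows from
$\partial_\alpha V_j = [\partial_\alpha,V_j]
\equiv_{k-2} [V_\alpha,V_j] \equiv_{k-2} 0$.

By \eqref{eq:induction}, $V_j(t,s) \equiv_{k-1} V_j(0,s)$.
Put $V'_\alpha = \partial_\alpha$.
For $j > r$, let $V'_j$ be the Taylor polynomial of degree $k-1$
of $V_j(0,s)$; if $r \ne n-1$, also delete its components along $s$.
This deletion is harmless: by \eqref{eq:induction},
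each deleted component is $\equiv_{k-1}$ to a minor
of $(V_1,\ldots,V_r,V_j)$, which is $\equiv_{k-1} 0$ by (c).
In all cases the fields $V'_j$ commute, do not depend on $t$,
and satisfy $V'_j \equiv_{k-1} V_j$.
In particular $V'_i\beta_j \equiv_{k-1} V'_j\beta_i$.

Now let
\[ P(t,s) = \sum_\alpha t_\alpha \int_0^1 \beta_\alpha(ut,s)\,du. \]
Then
\[ \partial_\alpha P - \beta_\alpha =
\sum_{\alpha'} t_{\alpha'} \int_0^1
u\,(\partial_\alpha\beta_{\alpha'} - \partial_{\alpha'}\beta_\alpha)(ut,s)\,du
\equiv_k 0. \]
Therefore, for every $j$,
\[ \partial_\alpha(\beta_j - V'_jP)
= \partial_\alpha\beta_j - V'_j \partial_\alpha P
\equiv_{k-1} \partial_\alpha\beta_j - V'_j\beta_\alpha \equiv_{k-1} 0. \]
Put $Q_j(s) = (\beta_j - V'_jP)(0,s)$ and $\beta'_j = V'_jP + Q_j$.
We have shown that $\beta' \equiv_k \beta$.
Note that $Q_\alpha = 0$.
Hence $V'_iQ_j = 0$ whenever $i \ne j$, both when $r = n-1$ and when
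$r \ne n-1$.
So $V'_i\beta'_j = V'_iV'_jP = V'_j\beta'_i$ for $i \ne j$,
and $V'$ is a drift for $\beta'$ with $V'(0) \ne 0$.
Returning to the original coordinates gives the estimate.
\end{proof}

\section{Proof of Theorems~\ref{theo:main} and \ref{theo:noloss}}
\label{section:proof}

We begin with the construction of unstable actions.
Given vector fields $\tilde X_j$ with invertible horizontal part $\tilde A$,
put $\tilde B = \tilde A^{-1} = (\tilde b_{ji})$ and
$\tilde Y_i = \sum_j \tilde b_{ji} \tilde X_j$.
The field $\tilde Y_i - Y_i$ is vertical.

\begin{lemma}
\label{lemma:commute}
The fields $\tilde X_j$ commute if and only if
$[\tilde Y_i,\tilde Y_j] = 0$ and
$\tilde Y_i \tilde B_j = \tilde Y_j \tilde B_i$ for all $i,j$.
\end{lemma}

\begin{proof}
We have
\[ [\tilde Y_i,\tilde Y_j] =
\sum_l (\tilde Y_i \tilde b_{lj} - \tilde Y_j \tilde b_{li}) \tilde X_l
+ \sum_{l,l'} \tilde b_{li}\tilde b_{l'j} [\tilde X_l,\tilde X_{l'}]. \]
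The left side is vertical,
and no nonzero combination of the $\tilde X_l$ is vertical.
Both implications follow.
\end{proof}

In particular, if $V$ is a drift for $B$ and $u \in \RR$, then
\begin{equation}
\label{eq:homog}
\tilde X_j = \sum_i a_{ij}(z) (Y_i + u V_i)
\end{equation}
is a homogeneous perturbation, which tends to $\theta$ as $u \to 0$.

\begin{prop}
\label{prop:easy}
If $j^kB(0) \in \cE_k$, then $\theta$ is a $C^k$ limit of
homogeneous horizontal actions whose base torus is strongly unstable.
\end{prop}

\begin{proof}
Take a germ $B^\ast$ of the form \eqref{eq:normal} such that
the Taylor polynomial $p$ of degree $k$ of $B^\ast - B$
is as small as we wish.
Let $\chi$ be a smooth function supported in $U_2$
and equal to $1$ on $U_1$, and put
\begin{equation}
\label{eq:cutoff}
\hat B(z) = B(z) + p(z) + \chi(z/a)\,(B^\ast - B - p)(z).
\end{equation}
The last term has $C^k$ norm $O(a)$.
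So $\hat B$ is $C^k$-close to $B$, and it equals $B^\ast$ on $U_a$.
Apply \eqref{eq:homog} to $\hat B$ and to the drift
$V_i = \sum_\alpha \Lambda_{\alpha i}\partial_\alpha$.
Choose $i$ with $\Lambda_{1i}(0) \ne 0$.
On a small neighbourhood of the base torus, and for $u \ne 0$,
the function $t_1$ has nonzero derivative along $Y_i + uV_i$.
It therefore has no maximum on any orbit, and no orbit is compact.
\end{proof}

The stability statements use only the return maps of a perturbation.
A \textit{return system} on an open set $\Omega \subset Z$ consists of maps
$v_i: \Omega \to Z$ and $b_i: \Omega \to D$ ($1 \le i \le n$)
such that $g_i = (v_i,b_i)$ satisfy
\begin{equation}
\label{eq:return}
g_i(z + v_j(z)) - g_i(z) = g_j(z + v_i(z)) - g_j(z)
\end{equation}
whenever both sides are defined.
We write $|v|$ for the largest absolute value of an entry of the matrix $v$.

\begin{lemma}
\label{lemma:return}
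Let $q \ge 1$ and $0 < a' < a \le \epsilon$.
For small $\delta$, a $\delta$-$C^q$ perturbation on $M_a$
determines a smooth return system $(v,b)$ on $U_{a'}$ with
\[ \|v\|_{C^q} + \|b - B\|_{C^q} \le C\delta, \]
where $C$ does not depend on the perturbation.
The orbit of $(0,z)$ is simple if and only if $v(z) = 0$.
The system depends continuously on the perturbation
for the $C^\infty$ topologies.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:commute},
the vector fields $(\tilde Y_i, \tilde B_i)$ on $M_a \times D$ commute.
They are $C\delta$-close to $(Y_i,B_i)$ in $C^q$.
Their time one maps preserve the fibre $y=0$, where they have the form
\[ (z,w) \mapsto (z + v_i(z), w + b_i(z)). \]
The estimate and the continuity follow from the usual dependence
of flows on vector fields.
Equation~\eqref{eq:return} says that these maps commute.
Finally, the orbit of $(0,z)$ is a graph over $\TT^n$ exactly when
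the time one maps of all the $\tilde Y_i$ fix this point.
\end{proof}

Following the fields $\tilde Y_i$, we also see that the orbit of $(y,z)$,
$z \in U_{a'}$, meets the fibre $y = 0$ within $C\delta$ of $z$.
So it is enough to prove that $v$ vanishes.

We use the interpolation inequalities on a fixed ball,
\[ \|F\|_{C^q} \le C(\|F\|_{C^0} + \|d^qF\|_{C^0}), \qquad
\|F\|_{C^k}^2 \le C \|F\|_{C^0}\|F\|_{C^{2k}}. \]

\begin{lemma}
\label{lemma:rescale}
Let $q \ge k$ and $a, \sigma \in (0,1]$.
Let $(v,b)$ be a return system of class $C^q$ on $U(z_0,a)$ with
\[ v(z_0) \ne 0, \quad |v| \le \sigma (a/4)^q, \quad
\|v\|_{C^q} \le C_0\sigma, \quad \|b\|_{C^q} \le C_0. \]
There is a ball $U(z_1,\rho) \subset U(z_0,a)$ such that the maps
\[ V(x) = \frac{v(z_1+\rho x)}{\sigma\rho^q}, \qquad
\beta(x) = \frac{b(z_1+\rho x) - b(z_1)}{\rho}, \qquad
G_i = (V_i,\beta_i) \]
satisfy $|V(0)| = 1$ and $\|G\|_{C^q(U_1)} \le C$,
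where $C$ depends only on $C_0,q,n,m$.
Put $\tau = \sigma\rho^{q-1}$. If $\tau \le 1/C$, then on $U_{1/2}$
\begin{equation}
\label{eq:R}
\begin{gathered}
V_jG_i - V_iG_j = R_{ji} - R_{ij}, \\
R_{ij}(x) = \int_0^1
\bigl( dG_i(x + u\tau V_j(x)) - dG_i(x) \bigr) V_j(x)\,du.
\end{gathered}
\end{equation}
If also $q \ge 2$, then $\|V_jG_i - V_iG_j\|_{C^{q-2}(U_{1/2})} \le C\tau$.
Finally, for $x \in U_1$,
\begin{equation}
\label{eq:back}
\dist(j^kb(z_1+\rho x),\Sigma_k) \le \rho^{1-k} \dist(j^k\beta(x),\Sigma_k).
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho(z) = (|v(z)|/\sigma)^{1/q} \le a/4$ and start at $z = z_0$.
If $U(z,\rho(z))$ contains a point $z'$ with $\rho(z') > 2\rho(z)$,
move to $z'$ and repeat.
The radii more than double at each step, so their sum is less than $a/2$.
Hence all the balls lie in $U(z_0,a)$ and the process stops,
at a point $z_1$. Put $\rho = \rho(z_1)$.
Then $|V(0)| = 1$, while $|V| \le 2^q$ and $|d^qV| \le C_0$ on $U_1$.
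Interpolation bounds $\|V\|_{C^q}$.
The bound on $\beta$ follows from $\beta(0) = 0$ and
$d^j\beta = \rho^{j-1}d^jb$.

In the variable $x$, Equation~\eqref{eq:return} becomes
\[ G_i(x + \tau V_j(x)) - G_i(x) = G_j(x + \tau V_i(x)) - G_j(x). \]
Writing each side as an integral and dividing by $\tau$ gives \eqref{eq:R}.
For $p \le q$ and $0 \le u \le 1$, the chain rule gives
\begin{equation}
\label{eq:chain}
\|F(x + u\tau V_j(x)) - F(x)\|_{C^p(U_{1/2})} \le
C \min\{ \|F\|_{C^p(U_1)}, \tau\|F\|_{C^{p+1}(U_1)} \}.
\end{equation}
With $F = dG_i$ and $p = q-2$, this is the stated estimate.
Lastly, $\Sigma_k$ is invariant under
$\beta \mapsto c + \rho\beta(\cdot/\rho)$ for any constant $c$.
This map multiplies coefficients of degree $j \le k$
by $\rho^{1-j} \le \rho^{1-k}$, which proves \eqref{eq:back}.
\end{proof}

We first treat regular points, where no derivative is lost.

\begin{prop}
\label{prop:regular}
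Let $z_\ast$ be a regular point with $j^kB(z_\ast) \notin \cE_k$,
and let $\Omega \subset U_\epsilon$ be a ball centred at $z_\ast$.
There is $\delta > 0$ such that every return system of class $C^k$
on $\Omega$ with $\|v\|_{C^k} + \|b - B\|_{C^k} < \delta$
has $v = 0$ on $U(z_\ast,\delta)$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of return systems with $\delta \to 0$,
and of points $z_0 \to z_\ast$ with $v(z_0) \ne 0$.
We omit the index of the sequence.
Apply Lemma~\ref{lemma:rescale} with $q = k$, $\sigma = \delta^{1/2}$
and $a = 4\delta^{1/(2k)}$.
Then $z_1 \to z_\ast$, $\rho \to 0$ and $\tau = o(\rho^{k-1})$.
If $k \ge 2$, the lemma gives
$\|[V_i,V_j]\|_{C^{k-2}(U_{1/2})} = o(\rho^{k-1})$.

For $\beta$ we need one more derivative.
Write $\beta = \beta^0 + \beta^1$, where $\beta^0$ is the Taylor polynomial
of degree $k$ at $0$. Then $\|\beta^0\|_{C^{k+1}(U_1)} \le C$, and
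\[ d^k\beta^1(x) = \rho^{k-1}\bigl(d^kb(z_1+\rho x) - d^kb(z_1)\bigr)
= O(\rho^{k-1}(\delta+\rho)). \]
Hence $\|\beta^1\|_{C^k(U_1)} = o(\rho^{k-1})$.
In \eqref{eq:R}, use \eqref{eq:chain} with $p = k-1$,
taking the second bound for $F = d\beta_i^0$
and the first for $F = d\beta_i^1$. We obtain
\begin{equation}
\label{eq:top}
\|V_i\beta_j - V_j\beta_i\|_{C^{k-1}(U_{1/2})} = o(\rho^{k-1}).
\end{equation}

Along a subsequence, $V(0) \to \xi$ with $|\xi| = 1$.
Since $d\beta(0) = db(z_1) \to dB(z_\ast)$,
Equation~\eqref{eq:top} gives $\xi \in \fp(z_\ast)$.
By regularity, $\xi$ has rank at least $r = \min\{n-1,m\}$,
so some $r \times r$ minor of $V(0)$ stays away from $0$.
Proposition~\ref{prop:correct} now applies with a fixed $\mu$
and $\eta = o(\rho^{k-1})$,
since hypothesis (c) is empty if $r = m$ and is not needed if $r = n-1$.
By \eqref{eq:back}, $\dist(j^kb(z_1),\Sigma_k) \to 0$.
But $j^kb(z_1) \to j^kB(z_\ast) \notin \cE_k$, a contradiction.
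\end{proof}

In general the rank of $V$ may degenerate,
and we have to find a gap in the sizes of its minors.
With $\nu$ as in Proposition~\ref{prop:correct}, define
\[ \omega_1 = 0, \qquad \omega_{r+1} = 2(\nu \omega_r + k), \qquad
K = \omega_{\min\{n,m\}+1} \ge 2k. \]

\begin{prop}
\label{prop:general}
For every $C_0$ there is $C$ with the following property.
Let $(v,b)$ be a return system on $U(z_0,a)$, $a \le 1/C$,
such that $v$ and $b$ have $C^K$ norms at most $C_0$
and $|v| \le (a/4)^K$.
If $v(z_0) \ne 0$, then $\dist(j^kb(z),\Sigma_k) \le Ca$
for some $z \in U(z_0,a)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lemma:rescale} with $q = K$ and $\sigma = 1$.
Since $K - 2 \ge k-1$, the brackets $[V_i,V_j]$ and the functions
$V_i\beta_j - V_j\beta_i$ have $C^{k-1}$ norm at most $C\rho^{K-1}$
on $U_{1/2}$.

Let $r \le \min\{n,m\}$ be the largest integer such that
some $r \times r$ minor of $V$ has absolute value
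at least $\rho^{\omega_r}$ at some point $x_0 \in U_{1/2}$.
It exists because $|V(0)| = 1$.
The $(r+1)\times(r+1)$ minors, if there are any,
are smaller than $\rho^{\omega_{r+1}}$ on $U_{1/2}$
and have $C^{2k}$ norm at most $C$.
By interpolation, their $C^k$ norms on $U_{1/2}$
are at most $C\rho^{\omega_{r+1}/2}$.
Note also that $K - 1 \ge \omega_{r+1}/2 = \nu\omega_r + k$.
So Proposition~\ref{prop:correct} applies at $x_0$, with
$\mu = \rho^{\omega_r}$ and $\eta = C\rho^{\nu\omega_r+k}$.
It gives $\dist(j^k\beta(x_0),\Sigma_k) \le C\rho^k$,
and we conclude by \eqref{eq:back}.
\end{proof}

It remains to put these results together.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Condition 2, with any value of $K$, implies condition 3,
and condition 3 implies condition 1 by Proposition~\ref{prop:easy}.

Assume condition 1. As this condition is open,
it suffices to prove $C^K$-stability for $\theta$ itself.
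Given a domain $M_{a'}$, choose $a_0 < a'/4$ and $\kappa > 0$ with
\begin{equation}
\label{eq:kappa}
\dist(j^kB(z),\Sigma_k) \ge 2\kappa \qquad (z \in U_{3a_0}).
\end{equation}
For small $\delta$, the return system of a $\delta$-$C^K$ perturbation
has $C^K$ norm at most a fixed $C_0$, and
$\dist(j^kb,\Sigma_k) \ge \kappa$ on $U_{3a_0}$.
Take $C$ from Proposition~\ref{prop:general} and fix
$a < \min\{a_0, 1/C, \kappa/C\}$.
After decreasing $\delta$, we have $|v| \le (a/4)^K$.
The proposition then gives $v = 0$ on $U_{2a_0}$,
so all orbits meeting $M_{a_0}$ are simple.

If $0$ is regular, it is also regular for all nearby actions,
and Proposition~\ref{prop:regular} gives $C^k$-stability.
If $k = 1$, condition 1 says that $\fp(0) = 0$, so $0$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:noloss}]
Choose $a_0 < \epsilon/4$ and $\kappa$ as in \eqref{eq:kappa}.
Choose $\delta$ so that every $\delta$-$C^k$ perturbation satisfies
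$\dist(j^kb,\Sigma_k) \ge \kappa$ on $U_{3a_0}$,
and every orbit meeting $M_{a_0}$ meets $\{0\} \times U_{2a_0}$.
Let $O$ be the interior of the zero set of $v$ in $U_{2a_0}$.
We must show that $O = U_{2a_0}$.

In case 1, $O$ is not empty.
Let $z_\ast \in U_{2a_0}$ lie in the closure of $O$.
All derivatives of $v$ vanish at $z_\ast$,
so $|v| \le (a/4)^K$ on $U(z_\ast,2a)$ for all small $a$.
The system is smooth, so it has a finite $C^K$ norm $C_0$ near $z_\ast$.
For small $a$, Proposition~\ref{prop:general} gives $v = 0$ on $U(z_\ast,a)$.
Thus $O$ is closed in $U_{2a_0}$, and so is equal to $U_{2a_0}$.

In case 2, let $(v^u,b^u)$, $u \in [0,1]$,
be the return systems along the path.
The set of $u$ for which $v^u = 0$ on $U_{2a_0}$
is closed and contains $0$.
Near one of its points, the systems are bounded in $C^K$ on $U_{a_0}$
and $v^u$ is uniformly small there.
As in the previous proof, Proposition~\ref{prop:general} shows that
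$v^u$ vanishes near the origin, and then case 1 applies.
So the set is also open, and it contains $1$.

Finally, suppose that $U_{a_0}$ contains a regular point $z_\ast$.
After decreasing $\delta$, Proposition~\ref{prop:regular}
gives $z_\ast \in O$, and case 1 applies again.
If regular points exist arbitrarily near $0$,
this argument works on every $M_a$, and the base torus is $C^k$-stable.
\end{proof}

\section{Proof of Theorem~\ref{theo:generic}}
\label{section:generic}

Cover $N$ by finitely many compact coordinate balls.
If $\cS \subset J^k$ is closed, semialgebraic and of codimension
greater than $m$, then a generic $B$ satisfies $j^kB(z) \notin \cS$
at all points of these balls.
Indeed, the condition is open, and on each ball it is achieved by adding
almost any polynomial of degree $k$, cut off outside the chart.
Also, by compactness, an action is $C^q$-stable
if each of its orbits is $C^q$-stable.

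\begin{proof}[Proof of item 2]
We have $\dim J^k = n^2\binom{m+k}{m}$.
As $k \to \infty$, the right side of \eqref{eq:dim} is
$(m+n+o(1))\binom{m+k}{m}$.
If $m + n < n^2$, the codimension of $\cE_k$ therefore exceeds $m$
for some $k$ depending only on $n$ and $m$.
Apply Theorem~\ref{theo:main} with $q = K(k,n,m)$.
\end{proof}

\begin{proof}[Proof of item 1]
Let $\cT$ be the algebraic set of values $T$ of $dB$
for which $\fp \ne 0$.
Since $m \le n(n-1)/2$, there is an injective $T$
whose image consists of skew-symmetric matrices.
If $\xi \in \fp$ for this $T$, then
$\langle e_l, (T\xi_i)e_j \rangle$ is symmetric in $i,j$
and skew-symmetric in $j,l$.
Such a tensor vanishes, so $\xi = 0$.
Hence $\cT$ is a proper algebraic subset.
Partition it into finitely many semialgebraic submanifolds,
each of positive codimension.

Let $\cS \subset J^2$ be the closure of the set of jets for which
$dB$ lies in one of these submanifolds and
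$d^2B(\zeta,\cdot)$ is tangent to it at $dB$ for all $\zeta \in Z$.
For fixed $dB$, tangency imposes at least $m$ independent conditions.
To see this, write a nonzero conormal as
$T \mapsto \sum_{i,j} T_{ij}\zeta_{ij}$,
where the $T_{ij} \in Z^\ast$ are the entries of $T$
and some $\zeta_{ij} \in Z$ is nonzero.
The covector $\sum_{i,j} d^2b_{ij}(\cdot,\zeta_{ij})$ must vanish,
and it takes every value in $Z^\ast$ as $d^2B$ varies.
So $\cS$ has codimension at least $m+1$.

Suppose that $\fp(z) \ne 0$ on an open set.
On an open dense subset of it, $dB$ stays locally in a single submanifold.
By continuity, $j^2B(z) \in \cS$ on the whole open set.
This has two consequences.
First, $\cE_2 \subset \cS$.
Second, if $j^2B$ avoids $\cS$ then $\fp(z) = 0$ on a dense set,
so regular points are dense.
For generic $B$, the last statement of Theorem~\ref{theo:noloss}
thus shows that every orbit is $C^2$-stable.
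\end{proof}

\begin{proof}[Proof of item 3]
Put $F = (B_2,\ldots,B_n)$, with values in $D^{n-1} = \RR^{n(n-1)}$.

Suppose $m > n(n-1)$.
Near any point where the rank of $dF$ is locally constant,
there are coordinates $(t,s)$, $t \in \RR$, with $\partial_tF = 0$.
For a bump function $g \ge 0$ in this chart,
$V = (g\,\partial_t,0,\ldots,0)$ is a drift.
Such points are dense, so $\cE_k = J^k$.
For the perturbation \eqref{eq:homog} with $u \ne 0$,
the set where $g > 0$ is invariant,
and on it $t$ has nonzero derivative along $Y_1 + uV_1$.
The orbits in this set are noncompact.

Suppose $m = n(n-1)$.
For a dense set of polynomials $B$, the map $F$ is a local diffeomorphism
at $0$. Then $B_1 = G \circ F$ with $G$ analytic near $p^0 = F(0)$.
For $p = (p_2,\ldots,p_n)$ near $p^0$,
the Cauchy--Kovalevskaya theorem gives a solution $P(t,p) \in D$,
analytic in $p$ and in $t \in \RR^n$ near $0$, of
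\[ \partial_1P = G(\partial_2P,\ldots,\partial_nP), \qquad
P|_{t_1=0} = \sum_{j \ge 2} \left( t_jp_j + \tfrac12 t_j^2e_j \right). \]
Put $\phi = (\partial_2P,\ldots,\partial_nP)$, so that $\phi(0,p) = p$.
At $(0,p^0)$, the vectors $\zeta_j = \partial_j\phi$ ($j \ge 2$)
are distinct vectors of the standard basis of $D^{n-1}$, and
\[ \partial_1\phi = (dG(p^0)\zeta_2,\ldots,dG(p^0)\zeta_n). \]
After a small change of $dB_1(0)$,
this vector is not in the span of the $\zeta_j$.
Restrict to $p = p^0 + s$, with $s$ in a complement of the span
of $\partial_1\phi, \ldots, \partial_n\phi$.
Then $F^{-1}\circ\phi$ makes $(t,s)$ a system of local coordinates on $Z$,
in which $B_i = \partial_iP$ for all $i$.
So $\Sigma_k^n$ is dense in $J^k$.

In both cases, Proposition~\ref{prop:easy} excludes robust stability.
\end{proof}

\section{Proof of Theorem~\ref{theo:local}}
\label{section:local}

Put $T = dB(0)$ and $T_i = dB_i(0)$.
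The matrices $T\zeta = -B(0)(dA(0)\zeta)B(0)$ and $dA(0)\zeta$
have the same rank.
Condition 3 implies condition 2, since $M_\delta$ is invariant
under a perturbation which equals $\theta$ outside it.

\begin{proof}[Proof that condition 1 implies condition 3]
Write $T_i\zeta = \lambda_iw$ with $w \in D$ and $\lambda \ne 0$.
By \eqref{eq:cutoff} with $k = 1$ and $p = 0$,
a $C^1$-small change of $B$ supported in $U_\delta$
makes it equal to $B(0) + Tz$ on some $U_a \subset U_\delta$.
Let $g \ge 0$ be a bump function supported in $U_a$ with $g(0) > 0$.
Then $V_i = \lambda_i g \zeta$ is a drift,
because $V_iB_j = g\lambda_i\lambda_jw$.
Use \eqref{eq:homog} with a small $u \ne 0$.
The set where $g > 0$ is invariant.
On it, $\langle z,\zeta\rangle$ has nonzero derivative along $Y_i + uV_i$
if $\lambda_i \ne 0$. So the orbits through the base torus are noncompact.
\end{proof}

\begin{proof}[Proof that condition 2 implies condition 1]
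Take a sequence of perturbations and orbits as in condition 2,
with $\delta \to 0$.
The fields $\tilde Y_i$ are complete on the chosen orbit.
Their flows at integer times, starting from a point with $y = 0$,
give a map $\phi: \ZZ^n \to U_\delta$ with
$\phi(\gamma + e_i) = \phi(\gamma) + v_i(\phi(\gamma))$.
This map is not constant, as the orbit is not simple. Hence
\[ L = \sup_{\gamma \ne \gamma'}
\frac{|\phi(\gamma)-\phi(\gamma')|}{|\gamma-\gamma'|^{1/2}} \]
is positive and finite.
After a translation of $\ZZ^n$, there is $\gamma$ with
$|\phi(\gamma) - \phi(0)| \ge LR^{1/2}/2$, where $R = |\gamma| > 0$.

We claim that $R \to \infty$.
Otherwise we may assume that $\gamma$ is fixed.
The return map at time $\gamma$ tends to the identity in $C^1$,
so each of the differences $\phi((j+1)\gamma) - \phi(j\gamma)$,
$0 \le j \le 8$, equals $\phi(\gamma) - \phi(0)$ up to a relative error $o(1)$.
Thus $|\phi(9\gamma) - \phi(0)| \ge (9/2 - o(1))LR^{1/2}$,
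which eventually exceeds $L(9R)^{1/2}$. This contradicts the definition of $L$.

For $x \in R^{-1}\ZZ^n$, put
\[ \psi(x) = \frac{\phi(Rx)-\phi(0)}{LR^{1/2}}, \qquad
\chi_i(x) = \frac{b_i(\phi(Rx)) - b_i(\phi(0))}{LR^{1/2}}. \]
The maps $\psi$ are $\frac12$-H\"older with constant $1$ and vanish at $0$,
and $|\psi(\gamma/R)| \ge 1/2$.
By the Arzel\`a--Ascoli argument, a subsequence converges locally uniformly
to a nonconstant $\frac12$-H\"older map $\psi_\infty: \RR^n \to Z$.
Since $\sup_{U_\delta}|db_i - T_i| \to 0$,
we have $\chi_i \to T_i\psi_\infty$.
By \eqref{eq:return},
\[ \chi_i(x + e_j/R) - \chi_i(x) = \chi_j(x + e_i/R) - \chi_j(x). \]
Summing by parts against a test function and passing to the limit gives
$\partial_j(T_i\psi_\infty) = \partial_i(T_j\psi_\infty)$
in the sense of distributions.

The Fourier transform of $\psi_\infty$ therefore satisfies
$(\lambda_jT_i - \lambda_iT_j)\hat\psi_\infty(\lambda) = 0$ for all $i,j$.
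Suppose that condition 1 fails.
For $\lambda \ne 0$, the linear map
$\zeta \mapsto (\lambda_jT_i\zeta - \lambda_iT_j\zeta)_{i,j}$
is then injective, because $T\zeta$ has rank at most $1$
for $\zeta$ in its kernel.
So $\hat\psi_\infty$ is supported at the origin,
and $\psi_\infty$ is a polynomial.
A polynomial which is $\frac12$-H\"older on $\RR^n$ is constant,
a contradiction.
\end{proof}

\begin{proof}[Verification of Example~\ref{example:complex}]
A direct computation gives $\fp(z) = 0$ if $dh(z) \ne 0$, and
$\fp(z) = \{(\zeta, i\zeta, 0) : \zeta \in \CC\}$ if $dh(z) = 0$.
So all points are regular.
In both cases of the example, $dB(0)\zeta$ has rank $2$ for $\zeta \ne 0$,
and the conditions of Theorem~\ref{theo:local} fail.

If $h = 0$, the constant family $(1,i,0)$ is a drift on all of $U_\epsilon$,
and \eqref{eq:homog} has no compact orbit for $u \ne 0$.
The claim on perturbations supported near the base torus
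is the failure of condition 2 in Theorem~\ref{theo:local}.

Now let $h = \operatorname{Re}(z^k)$, $k \ge 2$.
Comparison with $h = 0$ shows that $j^{k-1}B(0) \in \cE_{k-1}$.
Suppose that $j^kB(0) \in \cE_k$.
Since $\fp(0)$ has no element of rank one,
$j^kB(0)$ is a limit of jets in $\Sigma_k^2$.
For $r = m = 2$ the matrices $\Lambda$ and $Q$ in \eqref{eq:normal}
are constant, so the map is constant on a unit vector of $\ker\Lambda$.
In the limit, $z \mapsto B(z)(w,u)$ has constant $k$-jet
for some $(w,u) \ne 0$, which is false.
Theorem~\ref{theo:main} now gives both claims on robust stability.

Finally, fix a domain $M_a$.
By Theorem~\ref{theo:local}, there is $a_1 \in (0,a)$ such that,
for $C^1$-small perturbations on $M_a$,
all orbits contained in $M_{a_1}$ are simple.
Any other orbit meeting $M_{a_1}$ meets $\TT^3 \times \{|z| = a_1\}$.
On this circle $\fp(z) = 0$, so by Theorem~\ref{theo:main} and compactness
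such an orbit is also simple if the perturbation is small enough.
Thus the base torus is $C^1$-stable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
T.~M.~Begazo, N.~C.~Saldanha,
\newblock Stability of compact actions of the Heisenberg group,
\newblock arXiv:math/0412501.

\bibitem{BCR}
J.~Bochnak, M.~Coste, M.-F.~Roy,
\newblock Real algebraic geometry,
\newblock Springer, 1998.

\bibitem{Bonatti}
C.~Bonatti,
\newblock Un point fixe commun pour des diff\'eomorphismes
commutants de $S^2$,
\newblock Ann. of Math. 129 (1989), 61--69.

\bibitem{BCGGG}
R.~L.~Bryant, S.~S.~Chern, R.~B.~Gardner, H.~L.~Goldschmidt, P.~A.~Griffiths,
\newblock Exterior differential systems,
\newblock Springer, 1991.

\bibitem{Ccoyllo}
R.~E.~Quispe Ccoyllo,
\newblock Estudo da estabilidade de um exemplo de a\c{c}\~ao compacta
de codimens\~ao 2,
\newblock PhD thesis, PUC-Rio, 2006.

\bibitem{dHF}
M.~del Hoyo, R.~L.~Fernandes,
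\newblock On deformations of compact foliations,
\newblock arXiv:1807.10748.

\bibitem{MS}
C.~G.~Moreira, N.~C.~Saldanha,
\newblock Stability of compact actions and a result on divided differences,
\newblock arXiv:2506.14446.

\bibitem{PQS}
P.~Pol\'a\v{c}ik, P.~Quittner, P.~Souplet,
\newblock Singularity and decay estimates in superlinear problems
via Liouville-type theorems, I,
\newblock Duke Math. J. 139 (2007), 555--579.

\bibitem{stable}
N.~C.~Saldanha,
\newblock Stability of compact actions of $\RR^n$ of codimension one,
\newblock Comment. Math. Helv. 69 (1994), 431--446.

\bibitem{Simon}
L.~Simon,
\newblock Schauder estimates by scaling,
\newblock Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem{Thurston}
W.~P.~Thurston,
\newblock A generalization of the Reeb stability theorem,
\newblock Topology 13 (1974), 347--352.

\end{thebibliography}

\end{document}
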